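\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}\,}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}}
\def\DD{\mathcal{D}}
\def\KK{\mathcal{K}}
\def\TT{\mathcal{T}}
\def\one{\mathbf{1}}
\def\i{\mathbf{i}}
\def\bb{\mathfrak{b}}
\def\oD{\overline{\Delta}}
\def\uD{\underline{\Delta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf $L_p$-Small Deviations for Stationary Fields\\ with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For stationary Gaussian fields on $\R^d$ with power-type spectrum, we give a necessary and
sufficient condition on the weight under which the $L_p$-small deviation probabilities,
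$0<p\le\infty$, have Weyl-type logarithmic asymptotics. For every weight, singular measures
included, we obtain matching upper and lower bounds. The proofs combine the Gaussian
correlation inequality with dyadic partitions.
\end{abstract}

\section{Introduction}

Let $(X(x))_{x\in\R^d}$ be a centered Gaussian field and let $q$ be a finite measure on $\R^d$,
called a weight. The logarithmic small deviation problem asks for the growth of
\[
  \varphi(\eps):=-\ln\P\Big(\int_{\R^d}|X(x)|^p\,q(dx)\le\eps^p\Big),\qquad\textrm{as }\eps\to0.
\]
For $p=\infty$ the integral is replaced by a weighted supremum. The surveys \cite{LiSha,NP}
describe the subject and its applications.

Our starting point is a theorem of Lifshits and Nazarov \cite{LN}. Let $d=1$, $p=2$, and let $X$
be a real stationary process with spectral density $m(u)\sim M|u|^{-r}$, $r>1$. They proved that
\begin{equation}\label{LN}
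  \varphi(\eps)\sim \KK\,\Big(\int_\R q(x)^{\frac1r}dx\Big)^{\frac r{r-1}}\eps^{-\frac2{r-1}}
\end{equation}
with an explicit $\KK$, for summable functions $q$ subject to the lattice condition
\begin{equation}\label{lattice}
  \sum_{j\in\Z}\|q\|_{L_1(j,j+1)}^{1/r}<\infty .
\end{equation}
They also treated periodic and proper complex processes. Their method, the spectral theory of
\cite{BS77,BKS}, is tied to the Hilbert norm. For $1\le p\le\infty$ and $d=1$, the constant in the
asymptotics was obtained by Gengembre \cite{Gen} for $1<r<3$ without a weight, by Lifshits and Simon
\cite{LSi} for Riemann--Liouville processes, and by Lifshits and Linde \cite{LL} for weighted
fractional Brownian motion, again under a sufficient condition stronger than integrability.
For measures on $\R^d$, Lifshits, Linde and Shi \cite{LLS} gave upper and lower bounds
in terms of two different mixed entropies, and asked whether one of them governs both bounds.

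In this paper we determine exactly which weights obey \eqref{LN}, and we do so for all $d\ge1$,
$r>d$ and $0<p\le\infty$. Write $r=d+2H$ and $\frac1\sigma=\frac Hd+\frac1p$. Let $\rho^p$ be the
density of the absolutely continuous part of $q$. To each dyadic cube $Q$ of side $\ell\le1$ attach
the number $J_Q=\ell^Hq(Q)^{1/p}$. Our main result, Theorem \ref{t:main}, states that
\[
  \lim_{\eps\to0}\eps^{d/H}\varphi(\eps)=\KK\,\|\rho\|_{L_\sigma}^{d/H}<\infty
\]
{\it if and only if}
\[
  \lim_{R\to\infty}\ \limsup_{\lambda\to0}\ \lambda^\sigma\,
  \#\{Q\textrm{ outside }[-R,R)^d:\ J_Q\ge\lambda\}=0 .
\]
Already for $d=1$, $p=2$ this condition is strictly weaker than \eqref{lattice} and strictly stronger
than $\int q^{1/r}<\infty$. The field may be vector-valued, so complex processes need not be proper.

Section \ref{s:any} shows that the numbers $J_Q$ determine the order of $\varphi$ for {\it every}
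weight (Theorem \ref{t:two}). Section \ref{s:weyl} contains the criterion. It also gives the existence of
the small ball constant for multiparameter fractional Brownian motion, and a positive answer to the
question of \cite{LLS} (Theorem \ref{t:fbm}). Section \ref{s:slow} gives the asymptotics for
the power weights that violate the criterion (Theorem \ref{t:power}), and Section \ref{s:per} treats
periodic fields (Theorem \ref{t:per}). We compute $\KK$ only for $p=2$, and we do not
address sharp (non-logarithmic) asymptotics.

Several ideas are borrowed. Adaptive dyadic partitions with polynomial approximation go back to Birman and
Solomyak \cite{BS67}, chaining for small balls to Talagrand \cite{Tal93}, and local nondeterminism of
fields to Pitt \cite{Pitt}. The numbers $J_Q$ and successive conditioning are used in \cite{LLS}.
Correlation inequalities were applied to the existence of small ball constants in \cite{Shao,FFM};
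see also \cite{AL}. For Sturm--Liouville operators, non-Weyl contributions from infinity
were studied in \cite{NS}, and two-sided spectral estimates with measures in \cite{FN}.
Mourtada \cite{Mou} recently characterized general Gaussian small ball probabilities, up to constants,
by covering numbers and local widths. We do not use that result; our bounds are expressed directly
through the weight. The standard theorems that we need are stated in the Appendix.

We write $c,C$ for positive constants that may change from line to line. They do not depend on the
weight or on the parameter $s$ below, unless the weight is fixed in the context. The unit
sphere of $\R^d$ is denoted by $\Sph$, and $\one_L$ is the indicator of $[0,L)^d$.

\section{Stationary fields with arbitrary weights}\label{s:any}

\subsection{Spectral representations and weights}

All fields below are centered, Gaussian, $\R^n$-valued and continuous. A stationary field $Y$ has
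a spectral measure $\mu_Y$ with values in non-negative Hermitian matrices,
\[
  \E Y(x+y)Y(y)^\top=\int_{\R^d}e^{\i\langle u,x\rangle}\mu_Y(du).
\]
We measure its tails by
\[
  [Y]_H^2:=\sup_{R\ge0}\,(1+R)^{2H}\tr\mu_Y\{|u|\ge R\}.
\]
The proof of Lemma \ref{l:up} shows that $Y$ has a continuous version whenever $[Y]_H<\infty$.

Until Section \ref{s:per}, $X$ is a stationary field whose spectral density $m$ satisfies
\begin{equation}\label{hyp}
  |u|^r m(u)-M(u/|u|)\to0,\qquad\textrm{as }|u|\to\infty .
\end{equation}
Here $r=d+2H$ with $H>0$, and $M$ is a continuous matrix function on $\Sph$ with $\tr M>0$.
Note that $[X]_H<\infty$. We fix $p\in(0,\infty]$ and put
\[
  \frac1\sigma:=\frac Hd+\frac1p,\qquad \theta:=\frac\sigma p\in[0,1).
\]

For $p<\infty$, a {\it weight} is a finite Borel measure $q$. We set $\|f\|_q=(\int|f|^pdq)^{1/p}$ and
let $\rho^p$ be the density of the absolutely continuous part of $q$.
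For $p=\infty$, a weight is a bounded function $q\ge0$. We set $\|f\|_q=\sup q|f|$ and let $\rho$ be the
upper semicontinuous envelope of $q$. In both cases
\[
  I(q):=\int_{\R^d}\rho(x)^\sigma dx,\qquad \varphi(\eps):=-\ln\P(\|X\|_q\le\eps).
\]
The restriction of $q$ to a set $U$ is denoted by $q|_U$. A function $\rho\ge0$ written in place of a
weight stands for $\rho^pdx$ if $p<\infty$, and for itself if $p=\infty$.

\subsection{Laplace transforms}

Let $e_p(v)=\exp(-v^p)$ for $p<\infty$, let $e_\infty$ be the indicator of $[0,1]$, and define
\[
  \Lambda_Y(s,q):=-\ln\E e_p\big(s\|Y\|_q\big),\qquad s\ge0.
\]
This quantity is non-decreasing in $s$ and in $q$. For $p=\infty$ we have $\varphi(\eps)=\Lambda_X(1/\eps,q)$.

\begin{lem}\label{l:basic}
Let $Y,Y_1,\dots,Y_k$ be jointly Gaussian fields.

{\rm(a)} If $Y_1,Y_2$ are independent, then $\Lambda_{Y_1}(s,q)\le\Lambda_{Y_1+Y_2}(s,q)$.

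{\rm(b)} If $q=\sum_iq_i$ {\rm(}$q=\sup_iq_i$ for $p=\infty${\rm)}, then
$\Lambda_Y(s,q)\le\sum_i\Lambda_Y(s,q_i)$.

{\rm(c)} If $|Y|\le\max_ib_i|Y_i|$ pointwise, then $\Lambda_Y(s,q)\le\sum_i\Lambda_{Y_i}(b_is,q)$.
In particular, for every $\delta>0$,
\begin{equation}\label{sum}
  \Lambda_{Y_1+Y_2}(s,q)\le\Lambda_{Y_1}\big((1+\delta)s,q\big)+\Lambda_{Y_2}\big((1+\delta^{-1})s,q\big).
\end{equation}
\end{lem}

\begin{proof}
The functional $f\mapsto e_p(s\|f\|_q)$ is a mixture of indicators of closed symmetric convex sets.
This is clear for $p=\infty$. For $p<\infty$ it equals the probability that $s|f(x)|\le v$ at all points
$(x,v)$ of a Poisson process on $\R^d\times(0,\infty)$ with intensity $q(dx)\,d(v^p)$.
Hence (a) follows from Anderson's inequality, and (b), (c) follow from the correlation inequality
(Proposition \ref{A1}). For \eqref{sum}, note that $|y_1+y_2|\le\max\{(1+\delta)|y_1|,(1+\delta^{-1})|y_2|\}$.
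\end{proof}

\subsection{Dyadic estimates}

Let $\DD_j$ be the family of half-open dyadic cubes of side $2^{-j}$, and let $\DD=\bigcup_{j\ge0}\DD_j$.
For $Q\in\DD$ of side $\ell(Q)$ put $J_Q:=\ell(Q)^H\|\one_Q\|_q$, where $\one_Q$ is the indicator of $Q$. Define
\[
  N(\lambda;q):=\#\{Q\in\DD:J_Q\ge\lambda\},\qquad S(s,q):=\sum_{Q\in\DD}g(sJ_Q),
\]
where $g(v)=\min\{1,v^p\}$ for $p<\infty$ and $g(v)=\exp(-v^{-2})$ for $p=\infty$.

The cubes lying $k$ generations below $Q$ contribute to $S$ at most $\min\{2^{kd},2^{-kHp}(sJ_Q)^p\}$ if
$p<\infty$, and at most $2^{kd}g(2^{-kH}sJ_Q)$ if $p=\infty$. Summation over $k$ gives
\begin{equation}\label{desc}
  \sum_{Q'\subset Q}g(sJ_{Q'})\le C(sJ_Q)^\sigma,\qquad\textrm{and}\qquad
  \sum_{Q'\subset Q}g(sJ_{Q'})\le Cg(sJ_Q)\ \textrm{ if }sJ_Q\le1 .
\end{equation}
A maximal cube with $sJ_Q<1$ is either a unit cube or a child of a cube with $sJ_Q\ge1$. Therefore
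\begin{equation}\label{S}
  S(s,q)\le Cs^\sigma\sum_{Q\in\DD_0}J_Q^\sigma,\qquad
  S(s,q)\le CN(1/s;q)+C\sum_{Q\in\DD_0}g(sJ_Q).
\end{equation}
We will also use the obvious inequalities
\begin{equation}\label{SN}
  e^{-1}N(1/s;q)\le S(s,q)\le N(1/s;q)+\int_0^1N(v/s;q)\,dg(v).
\end{equation}

\begin{lem}\label{l:up}
If $Y$ is stationary and $[Y]_H<\infty$, then
\[
  \Lambda_Y(s,q)\le C\,S\big(C[Y]_H\,s,q\big),\qquad C=C(d,n,p,H).
\]
If $Y$ is any field with $C^\infty$ paths and $q$ has bounded support, then
$\Lambda_Y(s,q)=O(s^\epsilon)$ as $s\to\infty$, for every $\epsilon>0$.
\end{lem}

\begin{proof}
By homogeneity we may take $[Y]_H=1$ and $s=1$. Fix an integer $k>H$, and let $\mathcal P$ be the space of
$\R^n$-valued polynomials of degree less than $k$. Define the seminorms
\[
  E_Q(f)=\sup_Q|f|\quad(Q\in\DD_0),\qquad E_Q(f)=\inf_{P\in\mathcal P}\sup_Q|f-P|\quad(Q\notin\DD_0).
\]

{\it Step 1.} We show that, for some $a=a(d,n,H)$,
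\begin{equation}\label{approx}
  \E E_Q(Y)\le a_Q/2,\qquad\textrm{where } a_Q:=a\,\ell(Q)^H .
\end{equation}
Write $Y=\sum_{i\ge0}Y_i$, where $Y_0$ carries the frequencies $|u|<1$ and $Y_i$ carries
$2^{i-1}\le|u|<2^i$. The fields $2^{iH}Y_i(2^{-i}\cdot)$ have spectrum in the unit ball and uniformly
bounded variance. By the Sobolev embedding theorem, each moment of their $C^k$-norms on a unit cube is
bounded uniformly in $i$. Let $Q\in\DD_j$. For $i\le j$, Taylor's formula gives
$\E E_Q(Y_i)\le C2^{-iH}2^{(i-j)k}$. For $i>j$, cut $Q$ into $2^{(i-j)d}$ cubes of $\DD_i$ and use a moment of
order at least $\max\{1,2d/H\}$. This gives $\E\sup_Q|Y_i|\le C2^{-iH}2^{(i-j)H/2}$.
Summing over $i$ we obtain \eqref{approx}.

{\it Step 2.} Let $\TT=\{Q:4aJ_Q>1\}$. Then $\#\TT\le eS(4a,q)$, so we may assume that $\TT$ is finite.
With each cube, $\TT$ contains all its ancestors in $\DD$. Let $\TT'$ consist of the cubes of $\TT$ and their children.
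Consider the symmetric convex sets
\[
  G=\{f:E_Q(f)\le a_Q\ \ \forall Q\in\TT'\},\qquad B=\{f:\sup_Q|f|\le4a_Q\ \ \forall Q\in\TT'\}.
\]
By \eqref{approx} and the correlation inequality, $\P(Y\in G)\ge2^{-\#\TT'}$.

To each $f\in G$ we assign polynomials $P_Q$, $Q\in\TT'$, with $\sup_Q|f-P_Q|\le2a_Q$. For unit cubes take
$P_Q=0$. If $Q$ is a child of $\widehat Q$, then the best approximation of $f$ on $Q$ lies in the ball of radius
$(1+2^{H+1})a_Q$ about $P_{\widehat Q}$, in the uniform norm on $Q$. This finite-dimensional ball has an $a_Q$-net of
at most $C$ points, and we choose $P_Q$ from a fixed such net. Thus there are at most $C^{\#\TT'}$
collections $(P_Q)$. Two functions with the same collection differ by an element of $B$.
So $G$ is covered by $C^{\#\TT'}$ translates of $B$, and Anderson's inequality gives
$\P(Y\in B)\ge(2C)^{-\#\TT'}$.

The cubes $Q\in\TT'\setminus\TT$ form a partition of the union $U$ of the cubes of $\TT$. For each of them,
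$Y\in B$ implies $\|Y\|_{q|_Q}\le4aJ_Q\le1$. Hence $e_p(\|Y\|_{q|_U})\ge e^{-\#\TT'}$ on this event, and
$\Lambda_Y(1,q|_U)\le C\,\#\TT$.

{\it Step 3.} If $Q$ is a unit cube outside $\TT$, then $\Lambda_Y(1,q|_Q)\le Cg(CJ_Q)$. For $p<\infty$ this is Jensen's
inequality. For $p=\infty$ it follows from $\P(\sup_Q|Y|>1/J_Q)\le\min\{\frac18,C\exp(-cJ_Q^{-2})\}$.
Lemma \ref{l:basic}(b) now yields the first claim.

Steps 2 and 3 use only \eqref{approx}, and only inside the unit cubes that meet the support of $q$. For a smooth
field and bounded support, \eqref{approx} holds with any $H$ and a suitable $a$, by Taylor's formula. So the second claim follows
from \eqref{S}, because $\sigma\to0$ as $H\to\infty$.
\end{proof}

\begin{lem}\label{l:low}
Under assumption \eqref{hyp}, $\Lambda_X(s,q)\ge c\,S(cs,q)$ for all $s$ and $q$.
\end{lem}

\begin{proof}
{\it Step 1.} We first remove possible gaps in the spectrum. Choose $v\ne0$ such that
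$\tr m(u)\ge c|u|^{-r}$ for $|u|\ge|v|$. Take $2n$ independent copies $X^{(k)},\widetilde X^{(k)}$ of $X$ and put
\[
  Z(x)=\sum_{k=1}^n\Big(X^{(k)}_k(x)\cos\langle v,x\rangle+\widetilde X^{(k)}_k(x)\sin\langle v,x\rangle\Big),
\]
where the subscript denotes a coordinate. This scalar stationary field has spectral density
\[
  m_Z(u)=\tfrac12\big(\tr m(u-v)+\tr m(u+v)\big)\ge c(1+|u|)^{-r}.
\]
By Lemma \ref{l:basic}(c), $\Lambda_Z(s,q)\le2n\Lambda_X(2ns,q)$. In view of \eqref{S} and homogeneity, it suffices to prove
\begin{equation}\label{twolow}
  \Lambda_Z(1,q)\ge c\sum_{Q\in\DD_0}g(cJ_Q),\qquad \Lambda_Z(1,q)\ge c\,N(1;q).
\end{equation}

{\it Step 2.} Let $0<\tau\le1$ and $|x_i-x|\ge\tau$ for finitely many points $x_i$. Take a smooth function
$\int e^{\i\langle u,y\rangle}\phi(u)du$ of $y$ that equals $1$ at the origin and vanishes for $|y|\ge1$. For any real $c_i$,
the Cauchy--Schwarz inequality gives
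\[
  1=\Big|\int\Big(1-\sum c_ie^{\i\langle u,x_i-x\rangle}\Big)\tau^d\phi(\tau u)\,du\Big|^2
  \le\E\Big(Z(x)-\sum c_iZ(x_i)\Big)^2\int\frac{\tau^{2d}|\phi(\tau u)|^2}{m_Z(u)}\,du .
\]
The last integral is at most $C\tau^{-2H}$. So the conditional variance of $Z(x)$ given the $Z(x_i)$ is at least $c\tau^{2H}$.

Let $h(v)=-\ln\E e_p(v|\xi|)$, with $\xi$ standard normal. This function is positive and increasing on $(0,\infty)$,
and satisfies $h(v)\ge cg(v)$ and $h(v)\ge\ln v-C$. Given points $x_1,x_2,\dots$, let $\tau_k$ be the minimum of $1$ and the
distance from $x_k$ to the preceding points. Successive conditioning and Anderson's inequality give, for any $b_k\ge0$,
\begin{equation}\label{cond}
  -\ln\E\prod_ke_p\big(\tfrac12b_k|Z(x_k)|\big)\ge\sum_kh(c\,b_k\tau_k^H).
\end{equation}
On the other hand, for finitely many disjoint cubes $Q_i$ with $b_i:=\|\one_{Q_i}\|_q>0$,
\begin{equation}\label{points}
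  \Lambda_Z(1,q)\ge\inf_{x_i\in Q_i}\Big(-\ln\E\prod_ie_p\big(\tfrac12b_i|Z(x_i)|\big)\Big).
\end{equation}
Indeed, for $p=\infty$ choose $x_i$ with $q(x_i)\ge b_i/2$. For $p<\infty$ draw independent points $x_i$ from the laws
$q|_{Q_i}/q(Q_i)$ and apply Jensen's inequality.

Split $\DD_0$ into $2^d$ classes according to the parities of the coordinates. Within a class all $\tau_k$ equal $1$.
So \eqref{cond} and \eqref{points} give the first bound in \eqref{twolow}.

{\it Step 3.} Let $\TT$ be any finite family of cubes with $J_Q\ge1$. List its minimal cubes $Q_1,Q_2,\dots$ so that their
sides $\ell_i$ do not decrease. They are disjoint, and $b_i\ge\ell_i^{-H}$. Take arbitrary points $x_i\in Q_i$.
Going through the list, {\it keep} $x_i$ if its distance from every previously kept point is at least $\ell_i$.
Define $\tau_k$ for the kept points only, so that $\ell_k\le\tau_k\le1$. Dropping the other factors and using \eqref{cond}, we get
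\begin{equation}\label{kept}
  -\ln\E\prod_ie_p\big(\tfrac12b_i|Z(x_i)|\big)\ge c\sum_{k\ \rm kept}\Big(1+\ln\frac{\tau_k}{\ell_k}\Big).
\end{equation}

Now fix a dyadic length $\ell\le1$. A cube of $\TT$ of side $\ell$ contains some $x_i$ with $\ell_i\le\ell$. Hence it lies in a
ball of radius $(1+\sqrt d)\ell$ centered at a kept point $x_k$ with $\ell_k\le\ell$. These centers form an initial segment of
the kept points. If we add the balls in order, the ball at $x_k$ increases the volume of their union by at most
$C\ell^d\min\{1,\tau_k/\ell\}$. Comparing volumes and summing over $\ell$, we find
\[
  \#\TT\le C\sum_{k\ \rm kept}\ \sum_{j:\,2^{-j}\ge\ell_k}\min\{1,2^j\tau_k\}
  \le C\sum_{k\ \rm kept}\Big(1+\ln\frac{\tau_k}{\ell_k}\Big).
\]
Together with \eqref{points} and \eqref{kept}, this proves the second bound in \eqref{twolow}.
\end{proof}

\subsection{Gaussian small deviations}

For $p<\infty$ the series $\sum_QJ_Q^p$ converges. Let $J_1^*\ge J_2^*\ge\dots$ be the numbers $J_Q$ arranged
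in non-increasing order, and put
\[
  k_q(\eps):=\min\Big\{k\ge0:\ \sum_{i>k}(J_i^*)^p\le\eps^p\Big\}.
\]

\begin{thm}\label{t:two}
Let $X$ satisfy \eqref{hyp}. There are constants $c,C$, depending only on $X$ and $p$, such that for every weight $q$
and every $\eps>0$,
\begin{align*}
  c\,k_q(C\eps)&\le\varphi(\eps)\le C\,k_q(c\eps)+C, && p<\infty,\\
  c\sum_{Q\in\DD}e^{-C\eps^2/J_Q^2}&\le\varphi(\eps)\le C\sum_{Q\in\DD}e^{-c\eps^2/J_Q^2}, && p=\infty.
\end{align*}
\end{thm}

\begin{proof}
For $p=\infty$ this is the content of Lemmas \ref{l:up} and \ref{l:low}. For $p<\infty$ we have $S(bs,q)\le b^pS(s,q)$ when
$b\ge1$, so the lemmas give $c_1S\le\Lambda_X\le C_1S$. For all $s,y>0$,
\begin{equation}\label{cheb}
  e^{-s^py}\,\P(\|X\|_q^p\le y)\le e^{-\Lambda_X(s,q)}\le\P(\|X\|_q^p\le y)+e^{-s^py}.
\end{equation}
Let $k=k_q(\eps)$. If $s^p=(k+1)\eps^{-p}$, then $S(s,q)\le2(k+1)$. The right inequality in \eqref{cheb} with
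$y=(2C_1+1)\eps^p$ gives $\P(\|X\|_q^p\le y)\ge\frac12e^{-2C_1(k+1)}$.

If $k\ge1$ and $s^p=k\eps^{-p}$, then $S(s,q)\ge k$. Indeed, either $sJ_k^*\ge1$, or the terms with $i\ge k$ add up to more than
$s^p\eps^p$. The left inequality in \eqref{cheb} with $y=c_1\eps^p/2$ gives $\P(\|X\|_q^p\le y)\le e^{-c_1k/2}$.
\end{proof}

\section{Weyl-type asymptotics}\label{s:weyl}

We study the quantities
\[
  \oD_X(q):=\limsup_{s\to\infty}s^{-\sigma}\Lambda_X(s,q),\qquad
  \uD_X(q):=\liminf_{s\to\infty}s^{-\sigma}\Lambda_X(s,q),
\]
and write $\Delta_X(q)$ when they coincide. By Lemma \ref{l:up} and \eqref{S}, they are finite for weights with bounded support.

\subsection{Perturbation and localization}

\begin{lem}\label{l:pert}
Let $X,X'$ satisfy \eqref{hyp} with the same $r$ and with functions $M,M'$. Let $q$ have bounded support. Then for $0<\delta<1$,
\[
  \oD_X(q)\le(1+\delta)^\sigma\,\oD_{X'}(q)+C_q\,\delta^{-\sigma}\max_{\Sph}|M-M'|^{\sigma/2},
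\]
and the same holds for $\uD$. In particular, these limits depend on the field only through $r$ and $M$, and they are continuous in $M$.
\end{lem}

\begin{proof}
Let $Y$ be independent of $X'$, with spectral density $|m-m'|\cdot{\rm Id}$, where $|\cdot|$ is the operator norm.
Then $X'+Y$ is distributed as the sum of $X$ and an independent field, so $\Lambda_X\le\Lambda_{X'+Y}$.
Write $Y=Y'+Y''$, where $Y'$ carries the frequencies $|u|<R$. The field $Y'$ is smooth, and
$\limsup_{R\to\infty}[Y'']_H^2\le C\max|M-M'|$. It remains to apply \eqref{sum}, Lemma \ref{l:up} and \eqref{S}.
\end{proof}

We say that a stationary field has {\it range} $\tau$ if its covariance vanishes for $|x|\ge\tau$.

\begin{lem}\label{l:range}
For every $\epsilon>0$ there is a field $W$ of finite range such that $(X,W)$ is stationary Gaussian and $[X-W]_H\le\epsilon$.
Its spectral density is continuous and satisfies \eqref{hyp} with a function $M_W$ such that $|M_W-M|\le\epsilon$.
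\end{lem}

\begin{proof}
Represent $X$ as a moving average of an $\R^n$-valued white noise, with a real matrix kernel whose suitably normalized
Fourier transform is $G=m^{1/2}$. Choose a smooth matrix function $A$ on $\Sph$ with $A(-w)=\overline{A(w)}$ and
$|A-M^{1/2}|\le\epsilon$. Put $G_0(u)=\zeta(u)|u|^{-r/2}A(u/|u|)$, where $\zeta$ is smooth, even, zero near the origin and one near
infinity. By \eqref{hyp},
\[
  G=G_0+G_1+G_2,\qquad |G_1(u)|\le2\epsilon(1+|u|)^{-r/2},
\]
where $G_2\in L_2$ has bounded support. Let $\gamma_0,\gamma_1,\gamma_2$ be the corresponding real kernels, and let
$\chi\in C_0^\infty$ equal one near the origin. Since $G_0$ is a classical symbol, $(1-\chi)\gamma_0$ is a Schwartz function
\cite[Ch.~VI, \S4]{Stein}. So $(1-\chi)\gamma_0+\gamma_2$ belongs to the Sobolev space $W_2^H(\R^d)$, and is within $\epsilon$
of some real $\gamma_3\in C_0^\infty$ in that space.

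Let $W$ be the moving average of the same noise with the compactly supported kernel $\chi\gamma_0+\gamma_3$. Then
$[X-W]_H\le C\epsilon$. The transform of this kernel differs from $G_0$ by a Schwartz function, so $M_W=AA^*$.
Replacing $\epsilon$ by a small multiple of it completes the proof.
\end{proof}

For a positive integer $T$, consider the {\it windows} $U_y=y+[0,T)^d$, $y\in\Z^d$, and put
\[
  \Lambda_Y^T(s,q):=T^{-d}\sum_{y\in\Z^d}\Lambda_Y(s,q|_{U_y}).
\]

\begin{lem}\label{l:loc}
For every $\delta\in(0,1)$ there is $T$ such that, for all $s$ and $q$,
\[
  \Lambda_X(s,q)\le\Lambda_X^T(s,q)\le(1+\delta)\Lambda_X\big((1+\delta)s,q\big)+C\,S(\delta s,q).
\]
The constant $C$ does not depend on $\delta$.
\end{lem}

\begin{proof}
The windows split into $T^d$ tilings of $\R^d$, so the left inequality follows from Lemma \ref{l:basic}(b).
Take $W$ from Lemma \ref{l:range}, of integer range $\tau$, and put $Y=X-W$. The windows whose indices lie in one residue class
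modulo $T+\tau$ carry independent restrictions of $W$. Hence $\Lambda_W^T\le(1+\tau/T)^d\Lambda_W$, and we choose $T$ so that this
factor is at most $1+\delta$. Applying \eqref{sum} twice, with $\delta/3$ in place of $\delta$, we get
\[
  \Lambda_X^T(s,q)\le(1+\delta)\Lambda_X\big((1+\delta)s,q\big)+2\Lambda_Y(6s/\delta,q)+\Lambda_Y^T(6s/\delta,q).
\]
Each $Q\in\DD$ lies in $T^d$ windows and misses the others, so $T^{-d}\sum_yS(s,q|_{U_y})=S(s,q)$. By Lemma \ref{l:up}, the last
two terms are therefore at most $CS(C\epsilon s/\delta,q)$. It remains to take $\epsilon=c\delta^2$ in Lemma \ref{l:range}.
\end{proof}

\subsection{Asymptotics of the Laplace transform}

For a stationary field $Y$, Lemma \ref{l:basic}(b) gives
$\Lambda_Y(a,\one_{L'})\le\lceil L'/L\rceil^d\Lambda_Y(a,\one_L)$. Hence the following limit exists:
\begin{equation}\label{psi}
  \psi_Y(a):=\lim_{L\to\infty}L^{-d}\Lambda_Y(a,\one_L)=\inf_{L>0}L^{-d}\Lambda_Y(a,\one_L).
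\end{equation}
For $\eta>0$, let $X_\eta$ be the model field with spectral density $|u|^{-r}M(u/|u|)$ for $|u|\ge\eta$ and zero otherwise.
By Lemma \ref{l:basic}(a), $\Lambda_{X_\eta}$ increases as $\eta$ decreases. We define
\begin{equation}\label{kappa}
  \kappa:=\lim_{\eta\to0}\psi_{X_\eta}(1).
\end{equation}
Lemma \ref{l:low} shows that $\kappa>0$. The field $X_\eta(\cdot/L)$ is distributed as $L^{-H}X_{\eta/L}$. Hence, for a function $\rho$,
\begin{equation}\label{scal}
  \Lambda_{X_\eta}(aL^{d/\sigma},\rho)=\Lambda_{X_{\eta/L}}\big(a,\rho(\cdot/L)\big).
\end{equation}
In particular $\psi_{X_\eta}(a)=a^\sigma\psi_{X_{\eta a^{-\sigma/d}}}(1)$, which increases to $\kappa a^\sigma$ as $\eta\to0$.

\begin{lem}\label{l:compact}
The constant $\kappa$ is finite, and $\uD_X(q)\ge\kappa I(q)$ for every weight. If $q$ has bounded support, then
$\Delta_X(q)=\kappa I(q)$.
\end{lem}

\begin{proof}
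{\it Step 1: the lower bound.} We have $\|f\|_q\ge\|\rho f\|_{L_p}$ for continuous $f$. By monotonicity we may therefore take
as the weight a bounded measurable function $\rho$ with bounded support. By Lemma \ref{l:pert} we may take $X=X_1$.

Fix $\eta$ and $\delta$, and let $T$ be given by Lemma \ref{l:loc} for the field $X_\eta$. Put $\rho_L=\rho(\cdot/L)$.
For large $L$, that lemma together with \eqref{scal} and \eqref{S} gives
\begin{equation}\label{step1}
  \Lambda^T_{X_\eta}(1,\rho_L)\le(1+\delta)\Lambda_{X_1}\big((1+\delta)L^{d/\sigma},\rho\big)+C_\rho\,\delta^\sigma L^d .
\end{equation}
By stationarity,
\[
  L^{-d}\Lambda^T_{X_\eta}(1,\rho_L)=\int_{\R^d}T^{-d}\Lambda_{X_\eta}(1,\rho_{L,x})\,dx,\qquad
  \rho_{L,x}(z):=\rho\Big(\frac{\lfloor Lx\rfloor+z}L\Big)\one_T(z),
\]
where the integer part is taken coordinatewise. If $x$ is a Lebesgue point of $\rho$, then $\rho_{L,x}\to\rho(x)\one_T$ in measure. Thus
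$\liminf_L\|f\|_{\rho_{L,x}}\ge\rho(x)\|f\|_{\one_T}$ for every continuous $f$. The function $e_p$ is bounded, non-increasing and
upper semicontinuous, so Fatou's lemma and \eqref{psi} give
\[
  \liminf_{L\to\infty}\Lambda_{X_\eta}(1,\rho_{L,x})\ge\Lambda_{X_\eta}(\rho(x),\one_T)\ge T^d\psi_{X_\eta}(\rho(x)).
\]
Using Fatou's lemma again, we deduce from \eqref{step1} that
\[
  \int\psi_{X_\eta}(\rho(x))\,dx\le(1+\delta)^{1+\sigma}\uD_{X_1}(\rho)+C_\rho\,\delta^\sigma .
\]
Let $\delta\to0$ and then $\eta\to0$. This proves the lower bound, and also that $\kappa<\infty$.

{\it Step 2: the upper bound for a cube.} Let $s=L^{d/\sigma}$ and $\eta L\ge1$. Write $X_1=X_{\eta L}+Y$, where $Y$ carries the
frequencies $1\le|u|<\eta L$. By \eqref{scal}, as $L\to\infty$,
\[
  s^{-\sigma}\Lambda_{X_{\eta L}}(s,\one_\ell)=L^{-d}\Lambda_{X_\eta}(1,\one_{\ell L})\to\ell^d\psi_{X_\eta}(1)\le\kappa\ell^d .
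\]
We have $[Y]_{H+1}\le C\eta L$. Apply Lemma \ref{l:up} and \eqref{S} with $H+1$ in place of $H$. The corresponding exponent $\sigma'$
satisfies $d/\sigma'=d/\sigma+1$, so
\[
  \Lambda_Y(s/\delta,\one_\ell)\le C_\ell\,(\eta Ls/\delta)^{\sigma'}=C_\ell\,(\eta/\delta)^{\sigma'}s^\sigma .
\]
By \eqref{sum}, $\oD_{X_1}(\one_\ell)\le(1+\delta)^\sigma\big(\kappa\ell^d+C_\ell(\eta/\delta)^{\sigma'}\big)$. Letting $\eta\to0$ and then
$\delta\to0$, we get $\oD_X(\one_\ell)\le\kappa\ell^d$. By Lemma \ref{l:basic}(b), it follows that $\oD_X(q)\le\kappa I(q)$ whenever
the weight is given by a dyadic step function with bounded support.

{\it Step 3: the upper bound in general.} For $p=\infty$, majorize $q$ by the step function equal to $\sup_Qq$ on each
$Q\in\DD_j$. The upper limit of these functions as $j\to\infty$ does not exceed $\rho$, and the claim follows.

Let $p<\infty$. For any weight $q$ with bounded support, only finitely many cubes larger than those of $\DD_j$ contribute to $S$.
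So Lemma \ref{l:up} and \eqref{desc} give
\[
  \oD_X(q)\le C\sum_{Q\in\DD_j}J_Q^\sigma=C\int\Big(\frac{q(Q_j(x))}{|Q_j(x)|}\Big)^\theta dx,
\]
where $Q_j(x)\in\DD_j$ contains $x$. The integrands converge to $\rho^\sigma$ almost everywhere. They are uniformly integrable because
$\theta<1$. Hence $\oD_X(q)\le CI(q)$.

Now choose a measure $q'$ with a step density, supported in a fixed cube, that is within $\epsilon$ of the absolutely continuous
part of $q$ in total variation. By H\"older's inequality, $I(|q-q'|)\le C_q\epsilon^\theta$. Since $q\le q'+|q-q'|$, we obtain
\[
  \oD_X(q)\le\kappa I(q')+CI(|q-q'|)\le\kappa I(q)+C_q\epsilon^\theta .\qedhere
\]
\end{proof}

For a positive integer $R$, let $q_R$ and $q^R$ be the restrictions of $q$ to $[-R,R)^d$ and to its complement. We measure
the part of the weight that escapes to infinity by
\begin{equation}\label{omega}
  \omega(q):=\lim_{R\to\infty}\ \limsup_{\lambda\to0}\ \lambda^\sigma N(\lambda;q^R)\in[0,\infty].
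\end{equation}

\begin{lem}\label{l:omega}
For every weight,
\[
  \kappa I(q)+c\,\omega(q)\le\oD_X(q)\le\kappa I(q)+C\,\omega(q).
\]
If $\omega(q)<\infty$, then $I(q)<\infty$.
\end{lem}

\begin{proof}
Since $\int_0^1v^{-\sigma}dg(v)<\infty$, Lemmas \ref{l:up}, \ref{l:low} and \eqref{SN} show that the three quantities
\[
  \oD_X(q),\qquad \limsup_{s\to\infty}s^{-\sigma}S(s,q),\qquad \limsup_{\lambda\to0}\lambda^\sigma N(\lambda;q)
\]
are comparable, uniformly in $q$. So $D:=\lim_R\oD_X(q^R)$ is comparable to $\omega(q)$, and it suffices to prove that
$\oD_X(q)=\kappa I(q)+D$.

Lemmas \ref{l:basic}(b) and \ref{l:compact} give $\oD_X(q)\le\kappa I(q_R)+\oD_X(q^R)$. This yields one inequality. It also shows
that $\oD_X(q)<\infty$ when $\omega(q)<\infty$, and then $I(q)<\infty$ by Lemma \ref{l:compact}.

For the other inequality, assume that $\oD_X(q)<\infty$. Fix $\delta$ and take $T$ from Lemma \ref{l:loc}. No window meets both
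$[-R,R)^d$ and the complement of $[-R-T,R+T)^d$. Therefore
\begin{align*}
  \Lambda_X(s,q_R)+\Lambda_X(s,q^{R+T})&\le\Lambda_X^T(s,q_R)+\Lambda_X^T(s,q^{R+T})\le\Lambda^T_X(s,q)\\
  &\le(1+\delta)\Lambda_X\big((1+\delta)s,q\big)+CS(\delta s,q).
\end{align*}
Divide by $s^\sigma$. The first term on the left has a limit, so
\[
  \kappa I(q_R)+D\le\big((1+\delta)^{1+\sigma}+C\delta^\sigma\big)\,\oD_X(q).
\]
Now let $R\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Gaussian small deviations}

\subsubsection{The criterion}

Put
\[
  \bb(\vartheta,A):=\frac{1-\vartheta}\vartheta(\vartheta A)^{\frac1{1-\vartheta}}\quad(0<\vartheta<1),\qquad
  \bb(0,A):=A,\qquad \KK:=\bb(\theta,\kappa).
\]
The constant $\KK\in(0,\infty)$ depends only on $p$, $r$ and $M$. Since $1-\theta=H\sigma/d$, we have
$\bb(\theta,\kappa I(q))=\KK\|\rho\|_{L_\sigma}^{d/H}$. We can now state the main result.

\begin{thm}\label{t:main}
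Let $X$ be a centered stationary Gaussian field on $\R^d$ with values in $\R^n$, whose spectral density satisfies \eqref{hyp}.
Let $0<p\le\infty$. Then for every weight $q$,
\[
  \liminf_{\eps\to0}\,\eps^{d/H}\varphi(\eps)\ge\KK\,\|\rho\|_{L_\sigma}^{d/H}.
\]
Moreover, the relation
\begin{equation}\label{weyl}
  \lim_{\eps\to0}\,\eps^{d/H}\ln\P\big(\|X\|_q\le\eps\big)=-\KK\,\|\rho\|_{L_\sigma}^{d/H}>-\infty
\end{equation}
holds if and only if $\omega(q)=0$.
\end{thm}

\begin{proof}
By Lemmas \ref{l:compact} and \ref{l:omega}, $\uD_X(q)\ge\kappa I(q)$ always, and $\Delta_X(q)=\kappa I(q)<\infty$ if and only if
$\omega(q)=0$. For $p=\infty$ this is the assertion. For $p<\infty$, the lower bound follows by optimizing over $s$ in
the left inequality of \eqref{cheb}. The equivalence follows from Proposition \ref{A2} applied to $\|X\|_q^p$.
\end{proof}

\begin{rem}\rm
By \eqref{S} and \eqref{SN}, $\omega(q)=0$ whenever $\sum_{Q\in\DD_0}J_Q^\sigma<\infty$. For $d=1$, $p=2$ this sufficient
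condition is \eqref{lattice}.
\end{rem}

\subsubsection{The $L_2$-norm and complex processes}

Let $p=2$, so that $\theta=d/r$. We insert Proposition \ref{A3} into \eqref{kappa} and use the identity
$\int_0^\infty\ln(1+bv^{-r})v^{d-1}dv=\pi b^\theta/(d\sin\pi\theta)$. This gives
\[
  \kappa=\big(2(2\pi)^d\big)^{\theta-1}\frac\pi{d\sin\pi\theta}\int_\Sph\tr\big(M^\theta\big),
\]
and hence
\begin{equation}\label{K2}
  \KK=\frac{r-d}{2d\,(2\pi)^d}\left(\frac\pi{r\sin(\pi d/r)}\int_\Sph\tr\big(M^{d/r}\big)\right)^{\frac r{r-d}}.
\end{equation}
For $d=n=1$ the integral equals $2M^{1/r}$, and we recover the constant of \cite{LN}.

A complex process on $\R$ corresponds to $n=2$. Suppose that its spectral density is $(M_\pm+o(1))|u|^{-r}$ as $u\to\pm\infty$,
with $M_++M_->0$. Suppose also that the spectral density of its pseudo-covariance $\E X(x+y)X(y)$ is $(\widetilde M+o(1))|u|^{-r}$.
Passing from the real and imaginary parts to the pair $(X,\overline X)$, we see that $M(1)$ and $M(-1)$ have the eigenvalues
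\[
  \tfrac14\Big(M_++M_-\pm\sqrt{(M_+-M_-)^2+4|\widetilde M|^2}\Big).
\]
For proper processes $\widetilde M=0$, and \eqref{K2} again agrees with \cite{LN}.

\subsubsection{Examples}

In both examples $d=1$ and $p=2$. Thus $\sigma=2/r$ and $J_Q^2=\ell(Q)^{r-1}q(Q)$.

Let $(a_k)_{k\ge1}$ be a non-increasing summable sequence. Let $q$ have density $2^ka_k$ on $[k,k+2^{-k})$ and zero elsewhere.
Then $I(q)=\sum a_k^{1/r}2^{-k(1-1/r)}<\infty$. By \eqref{desc}, the subintervals of $[k,k+2^{-k})$ contribute to
$\lambda^\sigma N(\lambda;q)$ at most $C$ times the $k$-th term of this series, so they do not affect $\omega(q)$.
The remaining intervals of positive mass are $[k,k+2^{-j})$, $0\le j<k$, and for them $J_Q^2=2^{-j(r-1)}a_k$. Hence $\omega(q)=0$ if and only if
$\#\{k:a_k\ge\lambda^2\}=o(\lambda^{-\sigma})$, that is,
\[
  \eqref{LN}\textrm{ holds}\quad\Longleftrightarrow\quad a_k=o(k^{-r}).
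\]
For $a_k=(k\ln(k+1))^{-r}$ formula \eqref{LN} holds although \eqref{lattice} fails. For $a_k=k^{-r}$ the formula fails although
$\int q^{1/r}<\infty$.

The second example shows that cubes of all sizes are needed in the criterion. Take any summable sequence $a_k\ge0$ with
$\sum a_k^{1/r}=\infty$. Split the indices into finite blocks $E_i$ with $\sum_{k\in E_i}a_k^{1/r}\ge i$, and spread the mass $a_k$
uniformly over $[k,k+1)$. For some $\lambda_i<1/i$, the block $E_i$ contains at least $c\,i\lambda_i^{-\sigma}$ intervals with
$J_Q\ge\lambda_i$. They belong to finitely many generations. Within each interval of the last of these generations, move the mass
to a very short subinterval. The counted numbers $J_Q$ do not change, while the contribution of the block to $\int q^{1/r}$ becomes as small
as we wish. We obtain a summable function with the prescribed masses $a_k$, with $I(q)<\infty$ and $\omega(q)=\infty$.
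So \eqref{lattice} cannot be weakened using only the masses of unit intervals, even if one assumes $\int q^{1/r}<\infty$.

\subsubsection{Fractional Brownian motion}

Let $0<H<1$, and let $B_H$ be the $d$-parameter fractional Brownian motion: $B_H(0)=0$ and $\E|B_H(x)-B_H(y)|^2=|x-y|^{2H}$.
It admits the representation $B_H(x)=\int(e^{\i\langle u,x\rangle}-1)\,\xi(du)$, where the noise $\xi$ has control density $M|u|^{-r}$ with a constant $M>0$.
For $p<\infty$ and a compactly supported measure $q$, the outer mixed entropy of \cite{LLS} is
\[
  \mathfrak s_q(k):=\inf\Big(\sum_{j\le k}\big(({\rm diam}\,A_j)^Hq(A_j)^{1/p}\big)^\sigma\Big)^{1/\sigma},
\]
where the infimum is taken over the coverings of the support of $q$ by at most $k$ compact sets $A_j$.

\begin{thm}\label{t:fbm}
Let $q$ be a weight with bounded support.

{\rm(a)} Relation \eqref{weyl} holds for $B_H$, for every $0<p\le\infty$. In particular, for every compact set $F\subset\R^d$,
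\[
  \lim_{\eps\to0}\eps^{d/H}\ln\P\big(\sup_F|B_H|\le\eps\big)=-\KK\,|F|,
\]
where $|F|$ is the Lebesgue measure of $F$ and $\KK\in(0,\infty)$ depends only on $d$ and $H$.

{\rm(b)} Let $p<\infty$, $\nu\ge0$, $\beta\in\R$ and $\frac1a=\nu+\frac Hd$. If $\mathfrak s_q(k)\ge ck^{-\nu}(\ln k)^\beta$
for large $k$, then for small $\eps$,
\[
  -\ln\P(\|B_H\|_q\le\eps)\ge c\,\eps^{-a}\big(\ln(1/\eps)\big)^{a\beta}.
\]
\end{thm}

For a cube $F$, the order $\eps^{-d/H}$ is due to \cite{SW,Tal95}, and the existence of the limit for $d=1$ is due to \cite{LiLin,Shao}.
We know of no earlier proof for $d\ge2$. Part (b) answers the problem posed in \cite[Section 2]{LLS}, where the matching
reverse implication is proved for $p\ge1$.

\begin{proof}
We have $B_H=X_1+V$, where $V(x)=\int_{|u|<1}(e^{\i\langle u,x\rangle}-1)\,\xi(du)-X_1(0)$ is smooth. By Lemma \ref{l:up},
$\Lambda_V(s,q)=O(s^\epsilon)$ for every $\epsilon>0$. So \eqref{sum} gives $\Delta_{B_H}(q)=\Delta_{X_1}(q)$, and (a) follows from
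Lemma \ref{l:compact} and Proposition \ref{A2}.

For (b), translate the dyadic grid so that the boundaries of all its cubes are $q$-null. By stationarity, Lemma \ref{l:low} remains valid for $X_1$.
Let $s$ be large and put $N=N(1/s;q)$, so that $N\to\infty$ as $s\to\infty$. Consider the cubes with $J_Q<1/s$ whose parent has
$J_Q\ge1/s$. There are at most $2^dN$ of them, and their closures cover the support of $q$. Hence
\[
  cN^{-\nu}(\ln N)^\beta\le\mathfrak s_q(2^dN)\le CN^{1/\sigma}/s .
\]
This means that $N\ge c(s\ln^\beta s)^b$, where $\frac1b=\frac1a+\frac1p$. Lemma \ref{l:low}, \eqref{SN} and \eqref{sum} now give
$\Lambda_{B_H}(s,q)\ge c_1(s\ln^\beta s)^b$. In the left inequality of \eqref{cheb} for $B_H$, take $y=\eps^p$ and define $s$ by
$(s\eps)^p=\frac12c_1(s\ln^\beta s)^b$. Then $-\ln\P(\|B_H\|_q\le\eps)\ge(s\eps)^p$, which is of order
$\eps^{-a}(\ln(1/\eps))^{a\beta}$.
\end{proof}

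\section{Slowly decaying weights}\label{s:slow}

When $I(q)=\infty$, Theorem \ref{t:main} says only that $\varphi$ grows faster than $\eps^{-d/H}$. For regular weights one can
say more, and the answer may involve the whole spectrum through the function $\psi:=\psi_X$ of \eqref{psi}.
In this section the weight is a bounded measurable function $\rho$, with $\rho\in L_p$ if $p<\infty$. We put
\[
  \Psi(s):=\int_{\R^d}\psi(s\rho(x))\,dx .
\]

\begin{lem}\label{l:slow}
We have $\psi(a)\sim\kappa a^\sigma$ as $a\to\infty$. Suppose that $\int\rho^\sigma=\infty$ and that $\rho(x+y)/\rho(x)\to1$ as
$|x|\to\infty$, locally uniformly in $y$. If $p=\infty$, suppose also that $\Psi$ is finite and regularly varying. Then
\[
  \Lambda_X(s,\rho)\sim\Psi(s),\qquad\textrm{as }s\to\infty .
\]
\end{lem}

\begin{proof}
Since $S(a,\one_1)=\sum_j2^{jd}g(2^{-jd/\sigma}a)$, we have $S(2^{-d/\sigma}a,\one_1)\le2^{-d}S(a,\one_1)$. By Lemma \ref{l:low},
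$\psi(a)\ge cS(ca,\one_1)$. Hence, for small $\delta$ and all $a>0$,
\begin{equation}\label{Spsi}
  S(2\delta a,\one_1)\le C\delta^\sigma\psi(a).
\end{equation}
Fix such a $\delta$ and take $T$ from Lemma \ref{l:loc}. Apply that lemma to $\one_L$, divide by $L^d$ and let $L\to\infty$. We get
\begin{equation}\label{psiT}
  \psi(a)\le T^{-d}\Lambda_X(a,\one_T)\le(1+\delta)\psi\big((1+\delta)a\big)+C\delta^\sigma\psi(a).
\end{equation}
Together with Lemma \ref{l:compact}, this gives $\psi(a)\sim\kappa a^\sigma$. By Fatou's lemma, $s^\sigma=o(\Psi(s))$.

A bounded region contributes only $O(s^\sigma)$ to $\Psi$, to $S$ and to $\Lambda^T_X$. Outside a suitable bounded region,
$\rho$ varies by a factor of at most $1+\delta$ on each window $U$. For such a window and every $x\in U$,
\[
  \Lambda_X\big(s\rho(x)/(1+\delta),\one_T\big)\le\Lambda_X(s,\rho|_U)\le\Lambda_X\big((1+\delta)s\rho(x),\one_T\big).
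\]
Apply \eqref{psiT}, average over $x\in U$ and sum over the windows. The result is
\[
  \Psi\big(\tfrac s{1+\delta}\big)-O(s^\sigma)\le\Lambda_X^T(s,\rho)\le(1+\delta+C\delta^\sigma)\,\Psi\big((1+\delta)^2s\big)+O(s^\sigma).
\]
In the same way, \eqref{Spsi} gives $S(\delta s,\rho)\le C\delta^\sigma\Psi(s)+O(s^\sigma)$.

Finally, $\limsup_s\Psi(bs)/\Psi(s)\to1$ as $b\downarrow1$. For $p=\infty$ this follows from our assumption. For $p<\infty$,
Jensen's inequality gives $\psi(a)\le Ca^p$ and $\psi(ba)\le b^p\psi(a)$, so $\Psi$ is finite and $\Psi(bs)\le b^p\Psi(s)$.
The claim now follows from Lemma \ref{l:loc} on letting $\delta\to0$.
\end{proof}

Let $\rho(x)\sim|x|^{-\alpha}$ as $|x|\to\infty$, with $\alpha>d/p$. If $\alpha>d/\sigma$, then $\omega(\rho)=0$ and
Theorem \ref{t:main} applies. The next theorem covers the remaining values of $\alpha$.

\begin{thm}\label{t:power}
Let $X$ satisfy \eqref{hyp}, let $0<p\le\infty$, and let $\rho$ be bounded with $\rho(x)\sim|x|^{-\alpha}$.
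Then, as $\eps\to0$,
\begin{align*}
  \varphi(\eps)&\sim\KK\,\Big(\frac{|\Sph|}H\,\ln\frac1\eps\Big)^{\frac1{1-\theta}}\eps^{-d/H}, &&\alpha=d/\sigma,\\
  \varphi(\eps)&\sim\bb\Big(\frac d{\alpha p},\,A\Big)\,\eps^{-\frac d{\alpha-d/p}}, &&d/p<\alpha<d/\sigma,
\end{align*}
where $|\Sph|$ is the area of the sphere and $A=\int_{\R^d}\psi(|x|^{-\alpha})\,dx\in(0,\infty)$.
\end{thm}

\begin{proof}
In polar coordinates,
\[
  \int_{|x|\ge1}\psi(s|x|^{-\alpha})\,dx=\frac{|\Sph|}\alpha\,s^{d/\alpha}\int_0^s\psi(a)\,a^{-d/\alpha-1}da .
\]
For small $a$ we have $\psi(a)\le Cg(Ca)$, by Lemma \ref{l:up} and \eqref{desc}. So the last integral converges at zero.
Since $\psi$ is monotone and $\psi(a)\sim\kappa a^\sigma$, we obtain $\Psi(s)\sim\kappa|\Sph|\alpha^{-1}s^\sigma\ln s$ in the first case
and $\Psi(s)\sim As^{d/\alpha}$ in the second. Now apply Lemma \ref{l:slow} and, for $p<\infty$, Proposition \ref{A2}.
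In the first case note that $\alpha(1-\theta)=H$.
\end{proof}

For $p=2$ and $\vartheta=d/(2\alpha)$, Proposition \ref{A3} gives
\[
  A=\big(2(2\pi)^d\big)^{\vartheta-1}\frac{\pi|\Sph|}{d\sin\pi\vartheta}\int_{\R^d}\tr\big(m(u)^\vartheta\big)\,du .
\]
Thus in this regime the weight and the spectral density exchange roles.

\section{Periodic stationary fields}\label{s:per}

Now let $X$ be stationary and $2\pi$-periodic in each coordinate. Its spectral measure consists of matrix masses $\mu_k$,
$k\in\Z^d$. In place of \eqref{hyp} we assume
\begin{equation}\label{hyp-per}
  |k|^r\mu_k-M(k/|k|)\to0,\qquad\textrm{as }|k|\to\infty,
\end{equation}
with $r$ and $M$ as before.

\begin{thm}\label{t:per}
Let $X$ be a centered periodic stationary Gaussian field satisfying \eqref{hyp-per}, and let $0<p\le\infty$.
Then \eqref{weyl} holds, with the same constant $\KK$, for every weight on $[0,2\pi)^d$.
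\end{thm}

\begin{proof}
Lemma \ref{l:pert} holds for two periodic fields. The proof is the same, with $Y$ having the spectral masses $|\mu_k-\mu_k'|\cdot{\rm Id}$.

Suppose first that $q$ is supported in a cube of side $2\pi-\tau$, where $\tau>0$. Apply Lemma \ref{l:range} to the model field $X_1$
to get a field $W$. Replacing $W$ by $b^HW(\cdot/b)$ does not change $M_W$, so we may assume that $W$ has range $\tau$.
Let $m_W$ be its spectral density, and let $W^{\rm per}$ be the periodic field with masses $m_W(k)$. By the Poisson summation formula,
the covariance of $W^{\rm per}$ is the periodization of the covariance of $W$. Hence the two fields have the same law on our cube.
By Lemma \ref{l:compact}, $\Delta_{W^{\rm per}}(q)=\kappa(M_W)I(q)$, where $\kappa(M_W)$ is the constant \eqref{kappa} built from $M_W$.
Let $M_W\to M$. Lemma \ref{l:pert}, used in both settings, gives $\Delta_X(q)=\kappa I(q)$.

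For a general weight, the lower bound follows by restriction to $[0,2\pi-\tau)^d$ with $\tau\to0$. The upper bound follows from
Lemma \ref{l:basic}(b) after cutting $[0,2\pi)^d$ into $2^d$ equal cubes. Proposition \ref{A2} completes the proof.
\end{proof}

\appendix
\section{Appendix}

We state the known results used above.

\begin{prop}\label{A1}
Let $Y$ be a centered Gaussian field with continuous paths, and let $B,B_1,B_2,\dots$ be closed symmetric convex sets of continuous functions.

{\bf 1} {\rm(Anderson \cite{And})}. $\P(Y\in B+f)\le\P(Y\in B)$ for every continuous $f$.

{\bf 2} {\rm(Royen \cite{Roy}; see also \cite{LM})}. $\P(Y\in\bigcap_iB_i)\ge\prod_i\P(Y\in B_i)$.

{\bf 3} {\rm(Fernique; see \cite{Lif})}. If $\|\cdot\|$ is a continuous seminorm and $\E\|Y\|\le1$, then
$\P(\|Y\|>v)\le Ce^{-cv^2}$ with absolute constants.
\end{prop}

\begin{prop}[de Bruijn; see {\cite[Theorem 4.12.9]{BGT}}]\label{A2}
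Let $V\ge0$ be a random variable, $0<\vartheta<1$, $A>0$ and $\gamma\in\{0,1\}$. Then
$-\ln\E e^{-tV}\sim At^\vartheta(\ln t)^\gamma$ as $t\to\infty$ if and only if
\[
  -\ln\P(V\le y)\sim\bb(\vartheta,A)\Big(\frac{\ln(1/y)}{1-\vartheta}\Big)^{\frac\gamma{1-\vartheta}}y^{-\frac\vartheta{1-\vartheta}},
  \qquad\textrm{as }y\to0 .
\]
\end{prop}

For $A=0$ and $\gamma=0$ the equivalence holds in the sense of $o$-relations. This is immediate from \eqref{cheb}.

\begin{prop}[Szeg\H o's limit theorem, cf.\ \cite{GS}]\label{A3}
Let $p=2$, and let $Y$ be stationary with spectral density $m$. Then
\[
  \psi_Y(a)=\frac1{2(2\pi)^d}\int_{\R^d}\ln\det\big({\rm Id}+2(2\pi)^da^2m(u)\big)\,du .
\]
\end{prop}

We recall the usual argument, which covers the multidimensional matrix case. Let $K$ be the operator of convolution with the
covariance, and let $P$ be the multiplication by $\one_L$. Then $\Lambda_Y(a,\one_L)=\frac12\Tr\ln({\rm Id}+2a^2PKP)$. If $m$ is bounded, the
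covariance is square integrable, so the squared Hilbert--Schmidt norm of $({\rm Id}-P)KP$ is $o(L^d)$. Hence, for $k\ge1$,
\[
  \Tr(PKP)^k=\Tr PK^kP+o(L^d)=\frac{L^d}{(2\pi)^d}\int\tr\big((2\pi)^dm(u)\big)^kdu+o(L^d).
\]
It remains to approximate $z^{-1}\ln(1+2a^2z)$ uniformly by polynomials. An unbounded $m$ is reduced to this case by truncation,
which changes each side of the formula by at most $a^2$ times the integral of the trace of the removed part.

\end{document}
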